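# Minimal Skorokhod embeddings for Markov processes, and Monroe's theorem with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monroe proved that a Brownian embedding of a centred law is minimal if and only if it is uniformly integrable. Cox and Obłój asked what minimality means for other martingales. We answer this for time-homogeneous Markov processes. Every embedding can be shortened, without changing the embedded law, to one whose occupation measure is the least possible. When that measure is σ-finite, an embedding is minimal exactly when its occupation measure is σ-finite and dominates no nonzero invariant measure. For every Markov local martingale and every target law, either all minimal embeddings are uniformly integrable or no embedding is. For Lévy processes with a Gaussian part or infinite Lévy measure we also remove the external randomisation. The dichotomy fails without time-homogeneity, and it fails for the simple random walk in its natural filtration.

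## 1. Introduction

### 1.1 The problem and earlier results

A stopping time $\tau$ *embeds* a law $\mu$ in a process $X$ if $X_\tau\sim\mu$. It is *minimal* if no smaller stopping time embeds $\mu$. Minimality is the standard way to exclude wasteful solutions of the Skorokhod embedding problem, but the definition gives no way to recognise it.

**Minimality.** For linear Brownian motion and centred $\mu$, Monroe [16] proved that $\tau$ is minimal if and only if the stopped process is uniformly integrable. Cox and Hobson [7] and Cox [6] treated non-centred integrable targets and general starting laws. Cox and Klimmek [8] restated the criterion as minimality of the expected local time.

Cox and Obłój [9] asked how minimality and uniform integrability are related for other martingales. They showed that the two notions differ for the simple random walk in its natural filtration. They left open the understanding of minimality for discontinuous martingales.

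For processes with jumps, particular embeddings are known to minimise an expected local time (Bertoin and Le Jan [5], Obłój and Pistorius [17]). I know of no general necessary condition for minimality. The theory of optimal embeddings for Feller processes in [3, Section 7] takes a description of the minimal times as an assumption.

**Randomisation.** Rost's existence theorem [19] uses randomised stopping times. Non-randomised embeddings are known in several settings, including:

- transient processes whose semipolar sets are polar [11];
- transient processes satisfying duality and absolute continuity hypotheses, with targets that charge no semipolar set [13];
- processes started at a regular recurrent point [5];
- real Lévy processes whose initial and target laws have regular positive densities [10].

### 1.2 Setting

Let $(\mathbb P^x)$ be a conservative Borel right Markov process with càdlàg paths in a Polish space $\mathcal X$, and let $(P_t)$ be its semigroup. Every conservative Feller process is an example. We realise it as a process $X$ with $X_0\sim\nu$ on a space $(\Omega,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions.

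For a finite stopping time $S$, the path $\theta_SX=(X_{S+t})_{t\ge0}$ has conditional law $\mathbb P^{X_S}$ given $\mathcal F_S$. This remains true after an independent uniform variable is added to $\mathcal F_0$. Stopping times of such an enlargement are called *randomised*. Stopping times of the augmented filtration of $X$ are called *natural*.

An *embedding* of $\mu$ is an a.s. finite, possibly randomised, stopping time $\tau$ with $X_\tau\sim\mu$. It is *minimal* if every embedding $\sigma\le\tau$ of $\mu$ equals $\tau$ a.s. Here $\sigma$ may use further randomisation. A natural embedding is *naturally minimal* if the same holds for all natural $\sigma$.

We write $mf=\int f\,dm$. The occupation measure of $\tau$ and the resolvent kernel are
$$G_\tau f=\mathbb E\int_0^\tau f(X_t)\,dt,\qquad U=\int_0^\infty e^{-t}P_t\,dt .$$
Given $\mu$, define an increasing sequence of finite measures, and its limit, by
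$$m_0=0,\qquad m_{n+1}=(m_nU+\nu U-\mu U)^+,\qquad m_*=\sup_n m_n .$$
The measure $m_*$ depends only on $\nu$, $\mu$ and the semigroup.

### 1.3 Results

**Theorem 1.** *Every embedding $\tau$ of $\mu$ satisfies $G_\tau\ge m_*$, and there is an embedding $\sigma\le\tau$ of $\mu$ with $G_\sigma=m_*$.*

Embeddings with least occupation measure are familiar from the filling scheme [19, 2, 18]. The new point is that one lies below *every* given embedding, however that embedding depends on the path.

**Theorem 2.** *Every minimal embedding of $\mu$ has $G_\tau=m_*$. If $m_*$ is σ-finite, the following are equivalent for an embedding $\tau$ of $\mu$:*

1. *$\tau$ is minimal;*
2. *$G_\tau=m_*$;*
3. *$G_\tau$ is σ-finite and dominates no nonzero $(P_t)$-invariant measure.*

The hypothesis holds as soon as one embedding has a σ-finite occupation measure, for example one with finite mean. Condition 3 involves only the stopped process. If $X$ is Harris recurrent, its σ-finite invariant measure $\pi$ is unique up to a constant [1]. A finite stopping time with σ-finite $G_\tau$ is then minimal if and only if $G_\tau\ge c\pi$ fails for every $c>0$. This covers planar Brownian motion and the Cauchy process, neither of which has local times at points.

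Call $\tau$ *UI* if $(X_{t\wedge\tau})$ is a uniformly integrable martingale.

**Theorem 3 (Monroe's theorem for Markov martingales).** *Let $\mathcal X\subset\mathbb R^d$ and let $X$ be a local martingale. If $\mu$ has one UI embedding, then every minimal embedding of $\mu$ is UI. Conversely, if no state is absorbing, every UI embedding is minimal.*

No assumption is made on the jumps, on recurrence, or on $m_*$. The converse is essentially Monroe's argument. The first assertion is the new one.

For natural filtrations we need a definition. Let $V$ and $Z$ be random elements of standard Borel spaces. Say that $V$ is *diffuse given* $Z$ if $\mathbb P(V=g(Z))=0$ for every Borel map $g$. Consider the following condition.

**(D)** For all $0<s<t$, the path $(X_u)_{s\le u\le t}$ is diffuse given $X_t$.

**Theorem 4.** *Assume* (D), *and in* (a) *and* (b) *let $\rho$ be an embedding of $\mu$ with $\rho>0$ a.s.*

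(a) *There is a natural $S$ with $(S,X_S)\sim(\rho,X_\rho)$ and $G_S=G_\rho$.*

(b) *Below every natural embedding $\tau$ of $\mu$ there is a natural embedding $\sigma$ of $\mu$ with $G_\sigma\le G_\rho$.*

(c) *If $\mu\perp\nu$, Theorems 1 and 2 hold with all stopping times natural and with "naturally minimal" in place of "minimal". If $\nu$ is a point mass, Theorem 3 holds in this sense for every $\mu$.*

**Corollary 5.** *Let $X$ be a Lévy process in $\mathbb R^d$ started at $0$, with nonzero Gaussian part or infinite Lévy measure. Write $\mathbb Ee^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$.*

(a) *Suppose $X$ is a martingale and $\mu$ has a natural UI embedding. Then a natural embedding of $\mu$ is naturally minimal if and only if it is UI.*

(b) *A law $\mu$ with $\mu(\{0\})=0$ has a natural embedding with finite mean if and only if*
$$1-\hat\mu=\psi\,\hat m\quad\text{for some finite positive measure }m .$$
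*In that case a natural embedding of $\mu$ is naturally minimal if and only if its mean is finite.*

Part (b) is a criterion of the type found in [5, 10], without their assumptions of local times or densities.

Section 7 proves Theorems 1–3 in discrete time. Section 8 shows that time-homogeneity in Theorem 3 and σ-finiteness in Theorem 2 cannot be dropped. It also shows that the natural version of Theorem 3 fails for the simple random walk. I do not characterise minimality when $m_*$ is not σ-finite, nor natural minimality for that walk.

## 2. Preliminaries

**Lemma 6.** *If $\sigma$ is a finite stopping time and $X_\sigma\sim\beta$, then*
$$G_\sigma+\beta U=G_\sigma U+\nu U. \tag{1}$$
*Moreover, a finite measure $\beta$ is determined by $\beta U$.*

*Proof.* For $f\ge0$, the Markov property and Tonelli's theorem give
$$G_\sigma Uf=\mathbb E\int_0^\sigma\!\!\int_s^\infty e^{-(t-s)}f(X_t)\,dt\,ds=\mathbb E\int_0^\infty\big(e^{-(t-\sigma)^+}-e^{-t}\big)f(X_t)\,dt .$$
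The strong Markov property gives
$$\beta Uf=\mathbb E\int_\sigma^\infty e^{-(t-\sigma)}f(X_t)\,dt. \tag{2}$$
Adding $\nu Uf$ to the first identity proves (1).

Let $U^\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$. Since $U^\lambda=U+(1-\lambda)UU^\lambda$, the measure $\beta U$ determines every $\beta U^\lambda$. Finally, $\lambda\beta U^\lambda f\to\beta f$ as $\lambda\to\infty$ for bounded continuous $f$. ∎

Call a positive measure $m$, not necessarily σ-finite, a *supersolution* if
$$mU+\nu U\le m+\mu U. \tag{3}$$
By (1), $G_\tau$ is a supersolution for every embedding $\tau$ of $\mu$. By induction, every supersolution dominates every $m_n$. Letting $n\to\infty$ in $m_nU+\nu U\le m_{n+1}+\mu U$ shows that $m_*$ is a supersolution. Thus **$m_*$ is the least supersolution**.

For a Borel set $B$, put
$$L_t=\int_0^t1_B(X_s)\,ds,\qquad T_B=\inf\{t:L_t>0\}.$$
Such penetration times were used in embedding theory by Fitzsimmons [12]. We need a form of the domination principle for them.

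**Lemma 7.** *Let $\alpha,\eta$ be finite measures with $\alpha U\le\eta U$ on $B$. Then, for Borel $0\le f\le1$,*
$$\alpha Uf\le\eta Uf+\mathbb E^\alpha[T_B\wedge1].$$

*Proof.* Put $f_n(x)=\mathbb E^x\int_0^\infty e^{-t-nL_t}f(X_t)\,dt$. We have
$$1-e^{-nL_t}=\int_0^tn1_B(X_s)e^{-n(L_t-L_s)}\,ds,$$
so the Markov property gives $Uf=f_n+nU(1_Bf_n)$. Hence
$$\alpha Uf\le\alpha f_n+n\,\eta U(1_Bf_n)\le\alpha f_n+\eta Uf .$$
As $n\to\infty$, $\alpha f_n\to\mathbb E^\alpha\int_0^{T_B}e^{-t}f(X_t)\,dt\le\mathbb E^\alpha[T_B\wedge1]$. ∎

We also use three elementary facts about diffuseness. After a Borel isomorphism we may take $V$ real.

- $V$ is diffuse given $Z$ if and only if its conditional law given $Z$ is a.s. atomless. For the nontrivial direction, let $g$ select the leftmost atom of largest mass.
- Diffuseness is preserved by conditioning on any event of positive probability.
- If $V$ is diffuse given $Z$, some Borel function of $(V,Z)$ is uniform on $[0,1]$ and independent of $Z$. Take the conditional distribution function evaluated at $V$. Splitting binary digits gives two independent such variables.

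Call a finite stopping time $S$ *rich* if some $\mathcal F_S$-measurable variable is diffuse given $X_S$. After a new independent uniform variable is added to $\mathcal F_0$, the time $S=0$ is rich.

## 3. A filling scheme inside a stopping time

The paths that have already reached $\tau$ cannot overfill $\mu$. Any surplus over $\mu$ is therefore carried by paths that may still continue. We repeatedly advance a small fraction of these paths, and only while they spend their time in the region of surplus, as measured through $U$. Inequality (3) keeps the total occupation measure below $m$, and Lemma 7 shows that the surplus disappears.

**Proposition 8.** *Let $m$ be a supersolution. Let $\tau$ be a stopping time with values in $[0,\infty]$ such that $\mathbb P(X_\tau\in\cdot\,,\tau<\infty)\le\mu$. Suppose there is a rich stopping time $S_0$ with $G_{S_0}\le m$. Then there is a stopping time $\sigma\le\tau$, of the same filtration, such that $G_\sigma\le m$ and such that $X_\sigma\sim\mu$ provided $\sigma<\infty$ a.s.*

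*Proof.* Fix a sequence $(\varepsilon_j)_{j\ge0}$ in $(0,1]$ that takes each value $1/k$ infinitely often. Let $V$ be $\mathcal F_{S_0}$-measurable and diffuse given $X_{S_0}$.

**Step 1: construction.** We define finite stopping times $S_0\le S_1\le\cdots$. Given $S_j$, put $\sigma_j=S_j\wedge\tau$, let $\beta_j$ be the law of $X_{\sigma_j}$, and set
$$\alpha_j=\mathbb P(X_{S_j}\in\cdot\,,\ S_j<\tau),\qquad \gamma_j=\mu-\mathbb P(X_\tau\in\cdot\,,\ \tau\le S_j).$$
Both are positive measures of mass at most $1$. The finite signed measure
$$w_j=\beta_jU-\mu U=\alpha_jU-\gamma_jU$$
is the surplus. By the Hahn decomposition there is a Borel set $B_j$ such that
$$w_j\le\varepsilon_j\alpha_jU\ \text{ on }B_j,\qquad w_j\ge\varepsilon_j\alpha_jU\ \text{ on }B_j^c. \tag{4}$$
Choose an event $\Gamma_j\in\mathcal F_{S_j}$, contained in $\{S_j<\tau\}$, with
$$\mathbb P(X_{S_j}\in\cdot\,,\ \Gamma_j)=e^{-1}\varepsilon_j\,\alpha_j. \tag{5}$$
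Then define the stopping time
$$S_{j+1}=S_j+1_{\Gamma_j}\,(T_{B_j}\wedge1)(\theta_{S_j}X).$$

We check that $\Gamma_j$ exists. By the strong Markov property, $V$ has the same conditional law given $W=\theta_{S_0}X$ as given $X_{S_0}$. So $V$ is diffuse given $W$. By construction, $X_{S_j}$ is a Borel function of $W$ and the indicators of $\Gamma_0,\dots,\Gamma_{j-1}$. Any event $\{V=g(X_{S_j})\}$ is therefore covered by $2^j$ null events, and $V$ is diffuse given $X_{S_j}$.

If $\mathbb P(S_j<\tau)=0$, take $\Gamma_j=\emptyset$. Otherwise some function $\zeta_j$ of $(V,X_{S_j})$ is uniform and independent of $X_{S_j}$ under $\mathbb P(\cdot\mid S_j<\tau)$. Take $\Gamma_j=\{S_j<\tau,\ \zeta_j\le\varepsilon_j/e\}$.

Put $\sigma=\lim_j\sigma_j$. This is a stopping time and $\sigma\le\tau$.

**Step 2: the occupation bound.** We show by induction that $G_{\sigma_j}\le m$. This holds for $j=0$. If it holds for $j$, then (1) and (3) give
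$$G_{\sigma_j}+\beta_jU=G_{\sigma_j}U+\nu U\le mU+\nu U\le m+\mu U .$$
Subtracting the finite measure $\mu U$ gives $G_{\sigma_j}+w_j\le m$. Together with $G_{\sigma_j}\le m$, this yields
$$G_{\sigma_j}+w_j^+\le m. \tag{6}$$

A path spends no time in $B_j$ before $T_{B_j}$, and $e^{-1}\le e^{-t}$ for $t\le1$. So, for $f\ge0$, (5) and (4) give
$$\mathbb E\int_{\sigma_j}^{\sigma_{j+1}}f(X_t)\,dt\le\frac{\varepsilon_j}{e}\,\mathbb E^{\alpha_j}\!\int_0^{T_{B_j}\wedge1}f(X_t)\,dt\le\varepsilon_j\,\alpha_jU(f1_{B_j^c})\le w_j^+f .$$
By (6), $G_{\sigma_{j+1}}\le m$. Monotone convergence gives $G_\sigma\le m$.

**Step 3: the embedded law.** Suppose $\sigma<\infty$ a.s., and let $\beta$ be the law of $X_\sigma$. We have $S_{j+1}>S_j$ only if $S_j=\sigma_j$. Hence $S_j\le\max(S_0,\sigma+1)$ for all $j$. The increments $S_{j+1}-S_j\in[0,1]$ therefore tend to $0$ a.s. Put $\delta_j=\mathbb E^{\alpha_j}[T_{B_j}\wedge1]$. By bounded convergence,
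$$\varepsilon_j\delta_j=e\,\mathbb E[S_{j+1}-S_j]\longrightarrow0. \tag{7}$$

By (4), $\alpha_jU\le(\gamma_j+\varepsilon_j\alpha_j)U$ on $B_j$. Lemma 7 gives, for Borel $0\le f\le1$,
$$\beta_jUf-\mu Uf=\alpha_jUf-\gamma_jUf\le\varepsilon_j+\delta_j .$$
By (2) and bounded convergence, $\beta_jUf\to\beta Uf$. This does not require $X_{\sigma_j}\to X_\sigma$.

Let $j\to\infty$ along the indices with $\varepsilon_j=1/k$. By (7), $\delta_j\to0$ along these indices, so $\beta Uf-\mu Uf\le1/k$. As $k$ is arbitrary, $\beta U\le\mu U$. Both are probability measures, so they are equal. By Lemma 6, $\beta=\mu$. ∎

## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Since $G_\tau$ is a supersolution, $G_\tau\ge m_*$. Add a new independent uniform variable to $\mathcal F_0$ and apply Proposition 8 with $S_0=0$ and $m=m_*$. The resulting $\sigma\le\tau$ is finite, so it embeds $\mu$. Hence $m_*\le G_\sigma\le m_*$. ∎

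*Proof of Theorem 2.* If $\tau$ is minimal, the time $\sigma$ of Theorem 1 equals $\tau$, so $G_\tau=m_*$. Now let $m_*$ be σ-finite.

*2 ⇒ 1.* Choose $f>0$ with $m_*f<\infty$. If $\sigma\le\tau$ embeds $\mu$, then $m_*\le G_\sigma\le G_\tau=m_*$. Thus $\mathbb E\int_\sigma^\tau f(X_t)\,dt=0$, and $\sigma=\tau$ a.s.

*2 ⇒ 3.* Let $\pi\le G_\tau$ be invariant, so that $\pi U=\pi$. Cancelling the σ-finite measure $\pi$ in (1) shows that $G_\tau-\pi$ is a supersolution. Thus $m_*\le m_*-\pi$, and $\pi=0$.

*3 ⇒ 2.* Take $\sigma$ from Theorem 1 and put $\pi=G_\tau-G_\sigma$. All measures in (1), for $\tau$ and for $\sigma$, are σ-finite. Subtracting the two identities gives $\pi=\pi U$. If $\pi(B)<\infty$, then $h(t)=\pi P_t(B)$ satisfies
$$h(t)=\pi UP_t(B)=e^t\int_t^\infty e^{-s}h(s)\,ds\le e^t\pi(B).$$
So $h$ is differentiable with $h'=0$. Hence $\pi$ is invariant, and condition 3 forces $\pi=0$. ∎

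## 5. Proof of Theorem 3

The occupation measure controls all additive functionals, including discontinuous ones and ones with no moments.

**Lemma 9.** *Let $A$ be a finite, càdlàg, nondecreasing process with $A_0=0$. Suppose there is a measurable map $a$ on path space such that, for each $s\ge0$, $A_{s+\cdot}-A_s=a(\theta_sX)$ a.s. If $\tau,\rho$ are finite stopping times with $G_\tau\le G_\rho$, then $\mathbb EA_\tau\le\mathbb EA_\rho$.*

*Proof.* Fix $N$ and define a random measure on $(0,\infty)$ by
$$K(du)=1\{A_{u+1}-A_{u-}\le N\}\,dA_u .$$
Then $K((s,s+1])\le N$ for every $s$. Indeed, $K([u,s+1])\le N$ for each $u\in(s,s+1]$ at which the indicator equals $1$, and we may let $u$ decrease to the infimum of these points.

For $0<h\le1$, the variable $K((s,s+h])$ is a bounded measurable function of $\theta_sX$, the same function for all $s$. Its conditional expectation given $\mathcal F_s$ is therefore $k_h(X_s)$ for a Borel function $k_h\ge0$. So $G_Sk_h=\mathbb E\int_0^SK((s,s+h])\,ds$ for every stopping time $S$. By Tonelli's theorem,
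$$\mathbb EK([h,\tau])\le h^{-1}G_\tau k_h\le h^{-1}G_\rho k_h\le\mathbb EA_\rho+\mathbb EK((\rho,\rho+h]).$$
The last term tends to $0$ as $h\downarrow0$, by bounded convergence. Hence $\mathbb EK((0,\tau])\le\mathbb EA_\rho$. Now let $N\to\infty$. ∎

In particular, a minimal embedding minimises the expectations of all such functionals simultaneously.

**Minimal implies UI.** Let $\rho$ be a UI embedding of $\mu$, and let $\tau$ be a minimal one. Theorems 1 and 2 give $G_\tau\le G_\rho$. This is the only property of $\tau$ we use.

Let $\varphi\ge0$ be convex and $C^2$, with bounded gradient. By Itô's formula,
$$A_t=\varphi(X_t)-\varphi(X_0)-\int_0^t\nabla\varphi(X_{s-})\cdot dX_s$$
is nondecreasing. Karandikar [14] constructed a single measurable map of two càdlàg paths that computes $\int Z_-\,dY$ a.s., for every semimartingale $Y$ and every adapted càdlàg $Z$. Applying it to the semimartingales $\theta_sX$ shows that $A$ satisfies the hypothesis of Lemma 9.

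The stochastic integral is a local martingale; let $(T_n)$ reduce it to uniformly integrable martingales. Since $\rho$ is UI, $\nu$ and $\mu$ have finite first moments. For every finite stopping time $S$,
$$\mathbb E\varphi(X_{S\wedge T_n})=\nu\varphi+\mathbb EA_{S\wedge T_n}.$$
For $S=\rho$, Jensen's inequality bounds the left side by $\mu\varphi$. Thus $\nu\varphi+\mathbb EA_\rho\le\mu\varphi$. For $S\le\tau$, Fatou's lemma and Lemma 9 now give
$$\mathbb E\varphi(X_S)\le\nu\varphi+\mathbb EA_\tau\le\nu\varphi+\mathbb EA_\rho\le\mu\varphi .$$

Take for $\varphi$ a mollification of $(|x|-r-1)^+$ by a kernel supported in the unit ball. Then
$$\sup_{S\le\tau}\mathbb E(|X_S|-r-2)^+\le\int(|x|-r)^+\,\mu(dx)\longrightarrow0\qquad(r\to\infty).$$
So the stopped local martingale is uniformly integrable over all stopping times. It is therefore a UI martingale.

**UI implies minimal.** Let $\tau$ be UI, and let $\sigma\le\tau$ embed the same law. Then $X_\sigma=\mathbb E[X_\tau\mid\mathcal F_\sigma]$, and equality holds in Jensen's inequality for the strictly convex function $\sqrt{1+|x|^2}$. So $X_\tau=X_\sigma$. By optional sampling and right-continuity, $X$ is constant on $[\sigma,\tau]$.

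For bounded Borel $f$, the process $Uf(X_t)-\int_0^t(Uf-f)(X_s)\,ds$ is a martingale. Sampling it between $\sigma$ and $\tau\wedge(\sigma+1)$ gives
$$(Uf-f)(X_\sigma)\ \mathbb E[(\tau-\sigma)\wedge1\mid\mathcal F_\sigma]=0 .$$
Let $f$ range over a countable measure-determining class. We obtain $U(X_\sigma,\cdot)=\delta_{X_\sigma}$ a.s. on $\{\sigma<\tau\}$, so $X_\sigma$ is absorbing on that event. If no state is absorbing, $\sigma=\tau$ a.s. ∎

## 6. Natural filtrations

The idea of replacing an external randomiser by an early piece of the path is known for Brownian motion; see, for example, [4]. Here the replacement must be exact, although there need be no initial interval free of stopping.

### Proof of Theorem 4(a)

We also show that $S$ is rich in the natural filtration.

Choose $\infty=t_0>t_1>t_2>\cdots\downarrow0$ with $\mathbb P(\rho>t_1)>0$. For $k\ge1$ put
$$\mathbb Q_k=\mathbb P(\cdot\mid\rho>t_k),\qquad Y_k=(X_u)_{t_{k+1}\le u\le t_k},\qquad W_k=\theta_{t_k}X .$$
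By (D), there are Borel functions $V_k,V_k'$ of $Y_k$ that are uniform under $\mathbb Q_k$, with $V_k$, $V_k'$ and $X_{t_k}$ independent under $\mathbb Q_k$.

**A rule started at $t_k$.** For rational $q\ge0$ write
$$\mathbb Q_k(\rho\le t_k+q\mid W_k)=a_{k,q}(W_k).$$
By the Markov property at $t_k+q$, we may choose $a_{k,q}$ to depend only on the path on $[0,q]$. Then
$$R_k=t_k+\inf\{q\ge0\text{ rational}:\ a_{k,q}(W_k)>V_k\}$$
is a natural stopping time.

Call an event $D\in\mathcal F_{t_k}$ *$k$-good* if
$$\mathbb P(Y_k\in\cdot\,,\ D)=\mathbb P(Y_k\in\cdot\,,\ \rho>t_k).$$
Let $D$ be $k$-good. By the Markov property, under $\mathbb P(\cdot\mid D)$ the variables $V_k,V_k',W_k$ are independent and have the same laws as under $\mathbb Q_k$. Given $W_k$, the event $\{R_k<t_k+u\}$ then has probability $\sup_{q<u}a_{k,q}(W_k)$. This proves:

> (∗) Under $\mathbb P(\cdot\mid D)$, the pair $(W_k,R_k)$ has the law of $(W_k,\rho)$ under $\mathbb Q_k$, and $V_k'$ is uniform and independent of this pair.

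For $k\ge2$, $Y_{k-1}$ is a function of $W_k$. So (∗) shows that $D\cap\{R_k>t_{k-1}\}$ is $(k-1)$-good.

**Joining the rules.** The event $\{\rho>t_n\}$ is $n$-good. By downward induction,
$$\{\rho>t_n\}\cap\bigcap_{k<i\le n}\{R_i>t_{i-1}\}$$
is $k$-good for all $n\ge k$. Let $n\to\infty$ and use $\rho>0$. It follows that
$$D_k=\bigcap_{i>k}\{R_i>t_{i-1}\}$$
is $k$-good. These events depend on the path alone. They increase with $k$, and $\mathbb P(D_k)=\mathbb P(\rho>t_k)\to1$. Hence the events $C_k=D_k\cap\{R_k\le t_{k-1}\}$, $k\ge1$, partition $\Omega$ up to a null set.

Let $\tilde R_k$ equal $R_k$ if $R_k\le t_{k-1}$, and $\infty$ otherwise. Then $S=\inf_k\tilde R_k$ is a natural stopping time, and $S=R_k$ on $C_k$. By (∗),
$$\mathbb P\big((S,X_S)\in\cdot\,,\ C_k\big)=\mathbb P\big((\rho,X_\rho)\in\cdot\,,\ t_k<\rho\le t_{k-1}\big).$$
Summing over $k$ gives $(S,X_S)\sim(\rho,X_\rho)$. It also follows that $C_k=\{t_k<S\le t_{k-1}\}$ a.s.

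For $t_k\le t<t_{k-1}$ we have $\{S>t\}=D_k\cap\{R_k>t\}$ a.s. By (∗),
$$\mathbb P(X_t\in\cdot\,,\ S>t)=\mathbb P(X_t\in\cdot\,,\ \rho>t).$$
Integrating over $t$ gives $G_S=G_\rho$.

Finally, $\sum_kV_k'1_{C_k}$ is measurable at time $S$ in the natural filtration. By (∗) it is uniform and independent of $X_S$. So $S$ is rich. ∎

### Proof of Theorem 4(b) and (c)

For (b), apply Proposition 8 in the natural filtration, with $m=G_\rho$ and $S_0=S$.

For (c), first let $\mu\perp\nu$. Every embedding $\rho$ is then a.s. positive, because $\mathbb P(X_0\in\cdot\,,\rho=0)$ is dominated by both $\mu$ and $\nu$. Given a natural embedding $\tau$, Theorem 1 supplies an embedding $\rho$ with $G_\rho=m_*$. Part (b) gives a natural embedding $\sigma\le\tau$ with $G_\sigma=m_*$. This is the natural version of Theorem 1. Theorem 2 follows from it as in Section 4.

Now let $\nu$ be a point mass, $\rho$ a natural UI embedding, and $\tau$ a naturally minimal embedding. By Blumenthal's zero–one law, either $\rho=0$ a.s. or $\rho>0$ a.s. In the first case $\mu=\nu$, so $\tau=0$. In the second, (b) gives $G_\tau\le G_\rho$, and Section 5 shows that $\tau$ is UI. The converse holds because a minimal natural embedding is naturally minimal. ∎

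### Proof of Corollary 5

Under the hypothesis, $X_t$ has an atomless law for every $t>0$ [20, Theorem 27.4]. Divide $[s,t]$ into $n$ equal intervals. The $n$ increments are i.i.d. and a.s. distinct. By exchangeability, their lexicographic ranking is uniform over the $n!$ permutations and independent of $X_t$. Therefore
$$\mathbb P\big((X_u)_{s\le u\le t}=g(X_t)\big)\le1/n!$$
for every $g$ and $n$, which proves (D). No state is absorbing, so (a) follows from Theorem 4(c).

For (b), note that $\widehat{\eta U}=\hat\eta/(1+\psi)$ for every finite measure $\eta$. So a finite measure $m$ satisfies (3) with equality if and only if $\psi\hat m=1-\hat\mu$. If $\tau$ is an embedding with $\mathbb E\tau<\infty$, then $m=G_\tau$ is such a measure, by (1).

Conversely, given such an $m$, apply Proposition 8 with $\tau=\infty$, $S_0=0$ and an external uniform variable. We get $\mathbb E\sigma\le m(\mathbb R^d)<\infty$, so $\sigma$ embeds $\mu$. Since $\mu(\{0\})=0$, we have $\sigma>0$ a.s. Theorem 4(a) replaces $\sigma$ by a natural embedding with the same mean.

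The zero set of $\psi$ is a proper closed subgroup of $\mathbb R^d$, so it has empty interior and $m$ is unique. Since $m_*\le m$ is the occupation measure of an embedding, $m_*=m$. Thus an embedding has finite mean if and only if $G_\tau=m_*$. Theorem 4(c) completes the proof. ∎

## 7. Discrete time

Theorems 1–3 also hold for a Markov chain with transition kernel $P$. Here
$$G_\tau f=\mathbb E\sum_{n<\tau}f(X_n),\qquad m_{n+1}=(m_nP+\nu-\mu)^+,$$
and in Theorem 3 we take $P$ to be a martingale kernel. Identity (1) becomes the occupation formula $G_\sigma+\beta=G_\sigma P+\nu$ of [18]. As before, $m_*$ is the least solution of $mP+\nu\le m+\mu$.

For Theorem 1, start from $\sigma_0=0$. Given $\sigma_j\le\tau$ with $X_{\sigma_j}\sim\beta_j$, we have
$$(\beta_j-\mu)^+\le\mathbb P(X_{\sigma_j}\in\cdot\,,\ \sigma_j<\tau).$$
Use a fresh uniform variable to choose $\Gamma_j\in\mathcal F_{\sigma_j}$, contained in $\{\sigma_j<\tau\}$, with $\mathbb P(X_{\sigma_j}\in\cdot\,,\Gamma_j)=(\beta_j-\mu)^+$. Put $\sigma_{j+1}=\sigma_j+1_{\Gamma_j}$. As in (6), induction gives
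$$G_{\sigma_{j+1}}=G_{\sigma_j}+(\beta_j-\mu)^+\le m_* .$$
The integers $\sigma_j\le\tau$ are eventually constant, so $\mathbb P(\Gamma_j)\to0$. Thus $\beta_j\to\mu$ in total variation, and $\lim_j\sigma_j$ embeds $\mu$.

Theorem 2 follows as in Section 4. In the proof of Theorem 3, Lemma 9 is replaced by the identity
$$\mathbb E\varphi(X_{\tau\wedge n})=\nu\varphi+G_{\tau\wedge n}(P\varphi-\varphi),$$
in which $P\varphi-\varphi\ge0$. For the converse, $X_{n+1}=X_n$ on the $\mathcal F_n$-event $\{\sigma\le n<\tau\}$, which forces $X_n$ to be absorbing there.

For an irreducible recurrent chain on a countable set, with invariant measure $\pi$, we obtain a simple test. A finite stopping time with $G_\tau$ finite at each site is minimal if and only if
$$\inf_x G_\tau(x)/\pi(x)=0 .$$
On a finite state space this is the halting-state condition by which Lovász and Winkler [15] characterise the rules of least mean. So minimal rules and rules of least mean coincide there.

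## 8. The hypotheses cannot be dropped

**Example A: the simple random walk in its natural filtration.** Cox and Obłój [9] found centred laws with no natural UI embedding. We show that Monroe's equivalence can fail even when such an embedding exists. Let
$$\mu=\tfrac14\delta_0+\tfrac1{32}(\delta_{-1}+\delta_1)+\tfrac{11}{32}(\delta_{-2}+\delta_2),$$
and let $H$ be the hitting time of $\{-2,2\}$. We write paths as $(X_1,X_2,\dots)$.

Let $\rho$ stop at $H$, or earlier on completing one of the paths $(1,0)$, $(-1,0,1,0,1)$ and $(-1,0,1,0,-1)$. The stopped walk is bounded, and $\rho$ is a natural UI embedding of $\mu$.

Let $\tau=H\wedge4$, except on the paths $(1,0,1,2)$ and $(1,0,-1,-2)$. On these two paths, let $\tau$ be the first $n>4$ with $|X_n|\le2$. Then $\tau$ embeds $\mu$. It is not UI, because $|X_\tau|\le2$ while the stopped walk can leave $[-2,2]$.

Let $\sigma\le\tau$ be a natural embedding of $\mu$. The function $g=G_\tau-G_\sigma$ is finite, nonnegative and harmonic on $\mathbb Z$, hence constant. Only times $0$ and $2$ contribute to $g(0)$, so $g(0)$ is a multiple of $1/4$. But $g(2)\le G_\tau(2)=1/16$. Thus $g=0$, and $\tau$ is naturally minimal.

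**Example B: time-inhomogeneous martingales.** Let $X_0=0$ and let the increments be independent and symmetric. The first is $0$ with probability $1/2$ and $\pm1$ otherwise. The second is $\pm2$, and all later ones are $\pm1$. The law $\mu$ of $X_1$ has the UI embedding $\rho=1$.

Toss an independent fair coin. On heads let $\tau=0$, and on tails let $\tau$ be the first time that $|X_n|=1$. Then $\tau$ embeds $\mu$. It is not UI, since the stopped process can reach $\pm2$.

If $\sigma\le\tau$ embeds $\mu$, heads already supplies all the mass of $\mu$ at $0$. So $|X_\sigma|=1$ on tails, and $\sigma=\tau$. Thus $\tau$ is minimal, even with randomisation. Theorem 3 therefore does not extend to arbitrary martingales, or even to those with independent increments.

**Example C: targets for which $m_*$ is not σ-finite.** Let $X$ be linear Brownian motion started at $0$, and let $\mu$ be the standard Cauchy law. By Tanaka's formula and Fatou's lemma, every embedding has infinite expected local time at every level. All embeddings therefore have the same occupation measure. Some are not minimal, since one can wait for a unit of time after $\tau$ and then return to $X_\tau$. So condition 2 of Theorem 2 does not imply condition 1.

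In this case minimality does not bound the size of an embedding: for each $N$, some minimal embedding is at least the exit time $H_N$ from $(-N,N)$. To see this, let $\mu_n$ be the image of $\mu$ under the projection onto $[-n,n]$. Choose $n_0$ with $\int|x|\,d\mu_{n_0}\ge N$. By symmetry, $\mu_{n_0}$ dominates the law of $X_{H_N}$ in convex order.

Integrable laws in convex order are connected by a UI Brownian embedding (see [6]). So there is a UI embedding $\tau_{n_0}\ge H_N$ of $\mu_{n_0}$. Inductively, obtain a UI embedding $\tau_{n+1}\ge\tau_n$ of $\mu_{n+1}$ by continuing only the paths stopped at $\pm n$. The sequence is a.s. eventually constant, and its limit $\tau$ embeds $\mu$.

If $\sigma\le\tau$ embeds $\mu$, then $X_\sigma^2\wedge n^2\le X_{\sigma\wedge\tau_n}^2$. Hence
$$\mathbb E\tau_n=\mathbb E[X_\tau^2\wedge n^2]=\mathbb E[X_\sigma^2\wedge n^2]\le\mathbb E[\sigma\wedge\tau_n].$$
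So $\sigma\ge\tau_n$ for all $n\ge n_0$, and $\tau$ is minimal.

## References

1. J. Azéma, M. Kaplan-Duflo, D. Revuz, Mesure invariante sur les classes récurrentes des processus de Markov, *Z. Wahrsch. Verw. Gebiete* 8 (1967).
2. J. R. Baxter, R. V. Chacon, Stopping times for recurrent Markov processes, *Illinois J. Math.* 20 (1976).
3. M. Beiglböck, A. M. G. Cox, M. Huesmann, Optimal transport and Skorokhod embedding, *Invent. Math.* 208 (2017).
4. M. Beiglböck, M. Nutz, F. Stebegg, Fine properties of the optimal Skorokhod embedding problem, *J. Eur. Math. Soc.* 24 (2022).
5. J. Bertoin, Y. Le Jan, Representation of measures by balayage from a regular recurrent point, *Ann. Probab.* 20 (1992).
6. A. M. G. Cox, Extending Chacon–Walsh: minimality and generalised starting distributions, arXiv:math/0503535.
7. A. M. G. Cox, D. G. Hobson, Skorokhod embeddings, minimality and non-centred target distributions, *Probab. Theory Related Fields* 135 (2006).
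8. A. M. G. Cox, M. Klimmek, From minimal embeddings to minimal diffusions, arXiv:1306.2873.
9. A. M. G. Cox, J. Obłój, Classes of Skorokhod embeddings for the simple symmetric random walk, arXiv:math/0609330.
10. L. Döring, L. Gonon, D. J. Prömel, O. Reichmann, On Skorokhod embeddings and Poisson equations, *Ann. Appl. Probab.* 29 (2019).
11. N. Falkner, P. J. Fitzsimmons, Stopping distributions for right processes, *Probab. Theory Related Fields* 89 (1991).
12. P. J. Fitzsimmons, Penetration times and Skorohod stopping, *Séminaire de Probabilités* XXII (1988).
13. P. Gassiat, H. Oberhauser, C. Z. Zou, A free boundary characterisation of the Root barrier for Markov processes, arXiv:1905.13174.
14. R. L. Karandikar, On pathwise stochastic integration, *Stochastic Process. Appl.* 57 (1995).
15. L. Lovász, P. Winkler, Efficient stopping rules for Markov chains, *Proc. 27th ACM STOC* (1995).
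16. I. Monroe, On embedding right continuous martingales in Brownian motion, *Ann. Math. Statist.* 43 (1972).
17. J. Obłój, M. Pistorius, An explicit Skorokhod embedding for spectrally negative Lévy processes, arXiv:math/0703597.
18. J. W. Pitman, Occupation measures for Markov chains, *Adv. Appl. Probab.* 9 (1977).
19. H. Rost, The stopping distributions of a Markov process, *Invent. Math.* 14 (1971).
20. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
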